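\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\v}[1]{\mathbf{#1}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Rigidity of gauge and Galilean transformations in nonlinear gauge-coupled quantum fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two quantum fluids with density-dependent gauge and scalar potentials are the same fluid written in different variables.
We allow every continuous invertible map between nodeless solutions which respects space-time translations.
The map may be nonlocal in space and time, need not be canonical, and may change the density.
For a large class of analytic potentials with a non-constant gauge potential, in any dimension, such a map exists if and only if the potentials are related by a boost, an orthogonal transformation, time reversal, rescalings and additive constants.
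In particular, the known Galilean rule for the potentials is the only possible one.
For arbitrary smooth potentials, neither removal of the gauge potential nor a hidden Galilean symmetry is possible unless the gauge potential is a sum of constant, inverse and logarithmic terms in the density.
The exceptions are real: an inverse gauge potential can be removed, and a logarithmic one can give an exactly Galilean invariant fluid.
\end{abstract}

\maketitle

\section{Introduction}

Light-matter coupling can make neutral atoms move as though they were subject to a vector potential \cite{dalibard}.
When the dressed states are shifted by collisions, this potential depends on the atomic density \cite{edmonds}.
Couplings of this kind have been realised in a shaken lattice \cite{clark} and in a Raman-coupled condensate \cite{frolian}.
In one dimension they lead to the chiral model of Refs.~\cite{aglietti,jackiw}, whose solitons distinguish left from right.
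The hydrodynamics for an arbitrary gauge potential $\v A(\rho)$ and scalar potential $\eta(\rho)$ was developed in Ref.~\cite{bpo}.

Buggy and \"Ohberg \cite{bo} studied the invariance properties of these fluids.
They showed that a phase change $\theta\to\theta+\chi[\rho]$ alters the form of the field equations, and concluded that $\v A(\rho)$ cannot be gauged away.
They also showed that a boost with velocity $\v w$ preserves the form of the equations if it is accompanied by $\eta\to\eta-\v w\cdot\v A$.
Both statements concern transformations of a prescribed shape.
They leave open whether another change of variables removes the gauge potential, whether another rule for the potentials is possible, and whether boosts act as true symmetries in some less obvious way.

Several wider families of transformations have been examined.
Nonlinear gauge transformations which preserve the density are treated in Refs.~\cite{kundu,dgn,goldin,scarfone}, and point transformations between nonlinear Schr\"odinger equations in Ref.~\cite{popovych}.
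Maps outside these families can, however, uncover a Galilean symmetry.
The Miura map takes the modified Korteweg--de Vries equation to the Galilean invariant Korteweg--de Vries equation \cite{miura}.
The Chen--Lee--Liu equation \cite{cll} is itself a gauge-coupled fluid, and after complexification it is mapped to the Galilean invariant cubic Schr\"odinger system \cite{wadati,veks}.

In this paper we prescribe no shape for the transformation.
We ask only that it be continuous and invertible on nodeless solutions, and that it respect translations.
Our main result, Theorem~\ref{th:rigid}, is that for regular, non-saturating potentials with non-constant $\v A$, two fluids are related by such a map exactly when their potentials obey the explicit formulae (\ref{eq:elA}) and (\ref{eq:eleta}) below.
For potentials which are merely smooth, Theorems~\ref{th:remove} and \ref{th:gal} exclude both removal of $\v A$ and hidden Galilean symmetry outside an explicit list of exceptions.
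The proofs rest on two invariants.
Small periodic waves show that the Bogoliubov dispersion relation survives every such map, and dark solitons show that the mechanical flow of suitable uniform states does too.
The travelling waves themselves are standard objects \cite{chiron,audiard}, and the use of periods as invariants of a conjugacy is a classical idea in dynamical systems.
To our knowledge the classification obtained from them is new.

Section~\ref{sec:hydro} sets out the equations, their elementary transformations and their plane waves.
Section~\ref{sec:gauge} defines the general transformations and classifies the fluids under them.
Section~\ref{sec:gal} treats Galilean boosts.

\section{\label{sec:hydro}Hydrodynamic equations of the fluid}

We work in dimension $d\geq1$ with $\hbar=m=1$.
For $\psi=\sqrt\rho\,e^{i\theta}$, the Hamiltonian of Refs.~\cite{bpo,bo} is
\begin{equation}
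H=\int d^d\v r\left\{\frac{\rho}{2}|\nabla\theta-\v A|^2+\rho\eta+\frac{|\nabla\rho|^2}{8\rho}\right\}.
\end{equation}
The potentials are smooth functions of $\rho>0$, and a prime denotes the derivative with respect to the density.
With
\begin{equation}
\v b=(\rho\v A)',\qquad f=\left(\rho\eta+\tfrac12\rho|\v A|^2\right)',
\end{equation}
the wave equation is $i\partial_t\psi=-\frac12\nabla^2\psi+i\v b\cdot\nabla\psi+f\psi$.
In terms of the canonical flow $\v u=\nabla\theta$ and the mechanical flow $\v v=\v u-\v A$, it reads
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho\v v)=0,\label{eq:cont}\\
&\partial_t\v u+\nabla\left(\tfrac12|\v u|^2-\v b\cdot\v u+f+Q\right)=0,\label{eq:mom}
\end{align}
where $Q=-\nabla^2\sqrt\rho/(2\sqrt\rho)$.
A \emph{solution} will mean a smooth pair $Z=(\rho,\v u)$ on all of space-time, with $\rho>0$ and $\v u$ curl free, which obeys these equations.

Three combinations of the potentials will recur:
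\begin{align}
\al&=\rho\v A',\qquad \be=\rho\v b'=(\rho\al)',\label{eq:ab}\\
\phi&=\rho(f'-\v b\cdot\v b')=\rho(\rho\eta)''+|\al|^2-\al\cdot\be.\label{eq:phi}
\end{align}
Here $\al$ is the coefficient of the gauge pressure $-\rho\al\cdot\v v$ of Ref.~\cite{bo}.
We also define the \emph{drift} $\v V$ and the squared sound speed $C$, which may be negative, by
\begin{align}
\v V&=\v u-\v b=\v v-\al,\label{eq:V}\\
C(\rho,\v V)&=\phi(\rho)-\be(\rho)\cdot\v V=\rho(f'-\v b'\cdot\v u).\label{eq:C}
\end{align}
With $D=\partial_t+\v V\cdot\nabla$, Eqs.~(\ref{eq:cont}) and (\ref{eq:mom}) become
\begin{equation}
D\rho+\rho\nabla\cdot\v u=0,\qquad D\v u+C\nabla\ln\rho+\nabla Q=0.\label{eq:conv}
\end{equation}
The equations therefore depend on the potentials only through $\v b$ and $\phi$.

\subsection{Elementary transformations}

Let $\epsilon=\pm1$, let $s,\lambda>0$, let $O$ be an orthogonal matrix, and let $\v w$, $\v q$ and $c$ be constants.
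Marking the quantities of a second fluid with a tilde, we set
\begin{align}
\tilde t&=\epsilon s^2t,&\tilde{\v r}&=sO\v r-\v w\tilde t,\label{eq:L}\\
\tilde\rho&=\lambda\rho,&\tilde{\v u}&=\epsilon s^{-1}O\v u-\v w+\v q,\label{eq:elfield}
\end{align}
and
\begin{align}
\tilde{\v A}(\lambda\rho)&=\epsilon s^{-1}O\v A(\rho)+\v q,\label{eq:elA}\\
\tilde\eta(\lambda\rho)&=s^{-2}\eta(\rho)-\v w\cdot\tilde{\v A}(\lambda\rho)+c.\label{eq:eleta}
\end{align}
At corresponding densities, Eqs.~(\ref{eq:ab}) and (\ref{eq:phi}) give $\tilde\be=\epsilon s^{-1}O\be$ and $\tilde\phi=s^{-2}\phi-\v w\cdot\tilde\be$.
Hence
\begin{equation}
\tilde{\v V}=\epsilon s^{-1}O\v V-\v w,\qquad\tilde C=s^{-2}C.\label{eq:VC}
\end{equation}
Since $\tilde D=\epsilon s^{-2}D$ and $\tilde\nabla=s^{-1}O\nabla$, Eqs.~(\ref{eq:conv}) keep their form.
We call these maps \emph{elementary}.
The Galilean rule of Ref.~\cite{bo} is the case $\epsilon=s=\lambda=1$, $\v q=0$, $c=0$.

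\subsection{Plane waves}

A \emph{plane wave} is a solution which depends only on $\xi=\v n\cdot\v r-Wt$, where $|\v n|=1$.
We need three kinds.
A \emph{uniform state} is constant, and we label it by $z=(\rho_0,\v V)\in(0,\infty)\times\mathbb R^d$.
A \emph{periodic wave} is non-constant and periodic in $\xi$.
A \emph{solitary wave} is non-constant and tends to one uniform state, its background, as $\xi\to\pm\infty$.
Together they form a set $\mathcal W$.

In a plane wave the part $\v u_\perp$ of $\v u$ normal to $\v n$ is constant, because $\v u$ is curl free.
Integrating Eq.~(\ref{eq:cont}) gives
\begin{equation}
\v u=\v u_\perp+\left(W+\v n\cdot\v A(\rho)+j/\rho\right)\v n,\label{eq:uwave}
\end{equation}
with $j$ constant.
Integrating Eq.~(\ref{eq:mom}) gives a Newton equation for $R=\sqrt\rho$,
\begin{align}
R_{\xi\xi}&=2R\,G(R^2),\label{eq:newton}\\
G(\rho)&=\tfrac12|\v u|^2-W\v n\cdot\v u-\v b\cdot\v u+f-\nu,\label{eq:G}
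\end{align}
where $\nu$ is constant and $\v u$ is the function (\ref{eq:uwave}) of $\rho$.
Since $\rho\,\v n\cdot\v u'=W-\v n\cdot\v V$, we have
\begin{equation}
\rho G'=C-(W-\v n\cdot\v V)^2.\label{eq:Gprime}
\end{equation}

Let us find the periodic waves close to a uniform state $z$, for fixed $\v n$ and $W$.
The wave number $k$ of such a wave is $2\pi$ divided by its least period.
Put
\begin{equation}
\Delta=4\left[(W-\v n\cdot\v V)^2-C(\rho_0,\v V)\right].
\end{equation}
If $\Delta>0$, give $\v u_\perp$, $j$ and $\nu$ the values they have in $z$.
By Eq.~(\ref{eq:Gprime}), $\sqrt{\rho_0}$ is then a non-degenerate centre of Eq.~(\ref{eq:newton}).
It is surrounded by periodic orbits whose wave numbers tend to $\sqrt\Delta$ as they shrink.

Conversely, suppose that periodic waves with wave numbers $k_i\to k>0$ converge to $z$ locally uniformly.
Their periods are bounded, so the convergence is uniform.
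The constants $\v u_\perp$ and $j$ converge to those of $z$.
So does $\nu$, because $R_{\xi\xi}$ vanishes somewhere on each wave.
The function $Y=R_\xi$ obeys $Y_{\xi\xi}+\Delta_iY=0$, where $\Delta_i=-2G-4\rho G'$ tends uniformly to $\Delta$.
Consecutive zeros of $Y$ are half a period apart, since solutions of Eq.~(\ref{eq:newton}) are even about their turning points.
Sturm comparison gives $\min\Delta_i\leq k_i^2\leq\max\Delta_i$, and hence $k^2=\Delta$.

Writing $(\Omega,\v K)=k(W,\v n)$, we have shown the following.

\begin{lemma}\label{lem:bog}
There are periodic waves of direction $\v n$ and speed $W$ which converge to $z$, with wave numbers tending to $k>0$, if and only if
\begin{equation}
(\Omega-\v V\cdot\v K)^2=C|\v K|^2+\tfrac14|\v K|^4.\label{eq:bog}
\end{equation}
\end{lemma}

Equation (\ref{eq:bog}) is the Bogoliubov dispersion relation; see Ref.~\cite{jia} for the chiral model.
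The lemma characterises it through exact solutions, so it can be applied to maps which are not differentiable.

\section{\label{sec:gauge}Gauge transformations}

\subsection{Homogeneous transformations}

Let $\tau_X$ translate a solution by the space-time vector $X$.
A \emph{homogeneous transformation} from one fluid to another is a bijection $\T:\mathcal W\to\tilde{\mathcal W}$ with two properties.
\begin{enumerate}
\item[(i)] There is an invertible linear map $L$ of space-time such that $\T\tau_X=\tau_{LX}\T$ for all $X$.
\item[(ii)] Both $\T$ and $\T^{-1}$ are continuous for locally uniform convergence of $(\rho,\v u)$.
\end{enumerate}
Property (i) says that $\T$ singles out no point of space and no instant of time.
Some such condition is needed, since otherwise one could simply pair solutions of two fluids which have the same initial data.

Defining $\T$ only on $\mathcal W$ loses no generality.
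Suppose that a bijection with properties (i) and (ii) is given between larger translation invariant sets of solutions.
Plane waves are the solutions fixed by a hyperplane of translations; if that hyperplane is $t=0$, the solution is constant by Eq.~(\ref{eq:conv}).
Uniform and periodic waves are recognised by the translations which fix them, and solitary waves by the limits of their translates.
The bijection thus restricts to $\mathcal W$ and preserves each of the three kinds.

Gauge functionals with continuous, translation invariant dependence on the fields have properties (i) and (ii) with $L=1$, provided that they are continuously invertible.
This covers the one-dimensional functional of Ref.~\cite{bo}, which acts as $u\to u-A(\rho)$.
The definition also admits maps which mix $\rho$ with $\v u$, depend on the whole history of the fluid, or change the particle number.

\subsection{Invariance of the dispersion relation}

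Let $\T$ be a homogeneous transformation.
A periodic wave is fixed by exactly those translations $(t,\v r)$ for which $\v K\cdot\v r-\Omega t\in2\pi\mathbb Z$.
By (i), its image has $(\tilde\Omega,\tilde{\v K})=\pm L_*(\Omega,\v K)$, where $L_*$ is the linear map which keeps $\v K\cdot\v r-\Omega t$ invariant under $L$.

No periodic wave has $\v K=0$.
On the other hand, every pair $(\v n,W)$ carries periodic waves: $C$ is affine in $\v V$, so $\Delta>0$ when $\v V$ is a large multiple of $\v n$.
It follows that $L_*$ preserves the line $\v K=0$.
We may therefore write
\begin{equation}
\tilde{\v K}=B\v K,\qquad\tilde\Omega=\epsilon s^{-2}\Omega-\v w\cdot\tilde{\v K},
\end{equation}
with $B$ invertible, $\epsilon=\pm1$ and $s>0$.

Now apply (ii) and Lemma~\ref{lem:bog} to $\T$ and to $\T^{-1}$.
They show that $L_*$ maps the solutions of Eq.~(\ref{eq:bog}) for $z$, with $\v K\neq0$, onto those for $\T z$.
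For large $|\v K|$ there are two real roots $\Omega$.
Comparing the sum of the roots, and then their difference, gives
\begin{align}
(\tilde{\v V}+\v w)\cdot B\v K&=\epsilon s^{-2}\,\v V\cdot\v K,\\
\tilde C|B\v K|^2+\tfrac14|B\v K|^4&=s^{-4}\left(C|\v K|^2+\tfrac14|\v K|^4\right).
\end{align}
These are polynomial identities in $\v K$.
The quartic terms force $B=s^{-1}O$ with $O$ orthogonal, and the remaining terms give Eq.~(\ref{eq:VC}).

\begin{theorem}\label{th:sound}
For every homogeneous transformation, $L$ has the form (\ref{eq:L}), and the drift and sound speed of every uniform state transform as in Eq.~(\ref{eq:VC}).
\end{theorem}

In particular, no fluid in our class has a hidden Lorentz symmetry.
The theorem also lets us reduce to $L=1$, by following $\T$ with the inverse of an elementary transformation which has the same $L$, with $\lambda=1$ and $\v q=0$.
We assume this for the rest of the section.
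On uniform states, $\T$ is then a homeomorphism $(\rho,\v V)\mapsto(h(\rho,\v V),\v V)$ which satisfies
\begin{equation}
\tilde C\big(h(\rho,\v V),\v V\big)=C(\rho,\v V).\label{eq:match}
\end{equation}

\subsection{Removal of the gauge potential}

Suppose first that $\T$ preserves the density of uniform states, so that $h=\rho$.
Then Eq.~(\ref{eq:match}) gives $\tilde\be=\be$ and $\tilde\phi=\phi$.
Conversely, these equalities imply $\tilde{\v b}=\v b+\v q$, and $\v u\to\v u+\v q$ maps one fluid to the other.
Thus $\be$ and $\phi$ form a complete set of invariants for density-preserving transformations with $L=1$.

Now $\be\equiv0$ means $\v A=\v q+\v a/\rho$.
By Eq.~(\ref{eq:phi}), such a fluid is equivalent to the one with $\tilde{\v A}=0$ and $\tilde\eta=\eta+|\v a|^2/(2\rho^2)$.
This is an exception to the conclusion of Ref.~\cite{bo}.
It arises because the term $-\v a\cdot\nabla\theta$ in the Hamiltonian density is a total derivative.

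Let us now allow the density to change.
Call a fluid \emph{logarithmic} if $\be$ is a non-zero constant and $\phi$ is a homeomorphism of $(0,\infty)$ onto $\mathbb R$.
Its gauge potential has the form $\v A=\be\ln\rho+\v q+\v a/\rho$.

Suppose that $\v e\cdot\be(\rho_0)\neq0$ for some $\v e$ and $\rho_0$.
Suppose also that for each $\v V$ there is a continuous function $y:\mathbb R\to(0,\infty)$ with
\begin{equation}
C\big(y(\sigma),\v V\big)=C(\rho_0,\v V+\sigma\v e).\label{eq:slide}
\end{equation}
The right hand side is a non-constant affine function of $\sigma$.
Hence $y$ is injective and monotone, and its limits as $\sigma\to\pm\infty$ cannot lie in $(0,\infty)$.
So $y$ is a homeomorphism onto $(0,\infty)$, and $C(\cdot,\v V)$ is a homeomorphism onto $\mathbb R$.
For $\rho_1\neq\rho_2$, the affine function $C(\rho_1,\v V)-C(\rho_2,\v V)$ of $\v V$ therefore has no zero.
This requires $\be(\rho_1)=\be(\rho_2)$, and we obtain the following.

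\begin{lemma}\label{lem:slide}
If $\v e\cdot\be(\rho_0)\neq0$ and Eq.~(\ref{eq:slide}) has a continuous solution for every $\v V$, then the fluid is logarithmic.
\end{lemma}

If the second fluid has $\tilde\be\equiv0$, then $\tilde C$ does not depend on $\v V$.
Take $y(\sigma)$ to be the density of $\T^{-1}\big(h(\rho_0,\v V+\sigma\v e),\v V\big)$.
Two applications of Eq.~(\ref{eq:match}) then give Eq.~(\ref{eq:slide}).

\begin{theorem}\label{th:remove}
Let the potentials be smooth for $\rho>0$.
A homogeneous transformation which preserves the density of uniform states can remove $\v A$ if and only if $\v A=\v q+\v a/\rho$.
If $\v A$ is not of this form and the fluid is not logarithmic, then no homogeneous transformation at all leads to a fluid with $\tilde\be\equiv0$, and in particular to one with $\tilde{\v A}=0$.
\end{theorem}

\subsection{Invariance of the mechanical flow}

Equation (\ref{eq:match}) alone does not determine the potentials, since it is satisfied whenever $\tilde\be$ and $\tilde\phi$ are a common reparametrisation of $\be$ and $\phi$.
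A second invariant is supplied by dark solitons.

We call the potentials \emph{regular} if they are real analytic for $\rho>0$ and, near $\rho=0$, are convergent power series in finitely many positive powers of $\rho$.
This includes polynomials and fractional terms such as $\rho^{3/2}$, and is preserved by elementary transformations.
For regular potentials, $\al$, $\be$ and $\phi$ tend to zero with $\rho$ like positive powers, as do their derivatives with respect to $\ln\rho$.
Any component of $\be$ which is not identically zero has a non-vanishing derivative for small $\rho>0$.

Consider a solitary wave on a background $z$ with density $\rho_0$ and canonical flow $\v p$.
Its constants $\v u_\perp$, $j$ and $\nu$ are those of $z$.
For a density $y$, put $x=(1-\sigma)\rho_0+\sigma y$ and define
\begin{align}
\gamma(x)&=x\left[f'(x)-\v p\cdot\v b'(x)\right],\\
\Gamma(y)&=2\int_0^1(1-\sigma)\,\frac yx\,\gamma(x)\,d\sigma,\label{eq:Gamma}\\
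\omega(y)&=\v n\cdot\v p-\int_0^1\v n\cdot\v b(x)\,d\sigma.
\end{align}
Equation (\ref{eq:uwave}) becomes $\v u=\v p+\delta\,\v n$, with $\rho\delta=(\rho-\rho_0)(W-\omega(\rho))$.
Since $(\rho\delta)'=W-\v n\cdot(\v p-\v b)$, Eq.~(\ref{eq:G}) reads
\begin{equation}
G(\rho)=\int_{\rho_0}^\rho\frac{\gamma(x)}{x}\,dx-\left(\tfrac12\rho\delta^2\right)'.
\end{equation}
The energy integral of Eq.~(\ref{eq:newton}) is $\rho_\xi^2=8\rho\int_{\rho_0}^\rho G$, that is,
\begin{equation}
\rho_\xi^2=4(\rho-\rho_0)^2\left[\Gamma(\rho)-\big(W-\omega(\rho)\big)^2\right].\label{eq:energy}
\end{equation}
The end values of the two functions are
\begin{equation}
\begin{aligned}
\Gamma(0^+)&=0,&\omega(0^+)&=\v n\cdot\v v,\\
\Gamma(\rho_0)&=C,&\omega(\rho_0)&=\v n\cdot\v V,
\end{aligned}\label{eq:ends}
\end{equation}
where $\v v$, $\v V$ and $C$ refer to $z$.

A solitary wave never takes the value $\rho_0$, because it would then sit at an equilibrium of Eq.~(\ref{eq:newton}).
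It is thus either \emph{dark}, with $\rho<\rho_0$ everywhere, or \emph{bright}, with $\rho>\rho_0$ everywhere.
The square bracket in Eq.~(\ref{eq:energy}) vanishes at its extremal density.

We call $z$ \emph{simple} if, for every $\v n$,
\begin{equation}
\Gamma>0\quad\text{and}\quad\big(\sqrt\Gamma\big)'>|\omega'|\quad\text{on }(0,2\rho_0].\label{eq:simple}
\end{equation}
For a simple state the bracket equals $(W_+-W)(W-W_-)$, where $W_\pm=\omega\pm\sqrt\Gamma$.
Both functions start from $\v n\cdot\v v$ at zero density.
The first has a positive derivative and the second a negative one.
With $W_*=W_+(\rho_0)=\v n\cdot\v V+\sqrt C$, three facts follow.
\begin{enumerate}
\item[(a)] For $\v n\cdot\v v<W<W_*$, the bracket has a simple zero $y_W\in(0,\rho_0)$ and is positive on $(y_W,2\rho_0]$.
There is therefore a dark wave $Z_W$ with minimum density $y_W$ at $\xi=0$.
It depends continuously on $W$, and tends to $z$ uniformly as $W\to W_*$.
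\item[(b)] For these speeds, every bright wave on $z$ reaches a density above $2\rho_0$.
\item[(c)] For $W=\v n\cdot\v v$, the bracket is positive on $(0,2\rho_0]$, so there is no dark wave on $z$.
\end{enumerate}
The wave missing in (c) is the black soliton, which has a node and travels with the mechanical flow.

Now suppose that $z$ and $\tilde z=\T z$ are both simple.
They share $\v V$ and $C$, and hence $W_*$.
Assume that $\v n\cdot\v v<\v n\cdot\tilde{\v v}$ for some $\v n$.
The images $\T Z_W$ are solitary waves on $\tilde z$, with direction $\v n$ and speed $W$, which depend continuously on $W$.
Their density at $\xi=0$ never equals $\tilde\rho_0$, so they are all dark or all bright.

For any $W_i\to W_*$ and any translations $X_i$, fact (a) gives $\tau_{X_i}Z_{W_i}\to z$.
Hence $\tau_{X_i}\T Z_{W_i}\to\tilde z$ locally uniformly.
As the $X_i$ are arbitrary, $\T Z_W$ tends to $\tilde z$ uniformly as $W\to W_*$.
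By (b), applied to $\tilde z$, the images are therefore dark.
But the speed $W=\v n\cdot\tilde{\v v}$ lies in the interval $(\v n\cdot\v v,W_*)$, and this contradicts (c) for $\tilde z$.
The opposite inequality is excluded by using $\T^{-1}$.
So $\tilde{\v v}=\v v$, which by Eq.~(\ref{eq:V}) can be stated as follows.

\begin{lemma}\label{lem:flow}
Let both fluids be regular and let $L=1$.
If the uniform states $z$ and $\T z$ are simple, then $\tilde\al(\tilde\rho_0)=\al(\rho_0)$.
\end{lemma}

Simple states can be produced by a strong flow.
Let $\v e$ be a unit vector and write $\beta_e=\v e\cdot\be$.
Suppose that $\beta_e'>0$ on $(0,2\rho_1]$, and take $\rho_0\leq\rho_1$ and $\v V=-\Lambda\v e$.
Then $\v p=-\Lambda\v e+\v b(\rho_0)$, and
\begin{equation}
\gamma=\Lambda\beta_e+\zeta,\qquad\zeta=\phi-\be\cdot\big(\v b(\rho_0)-\v b\big).
\end{equation}
The functions $\zeta$ and $x\zeta'$ are bounded on $(0,2\rho_0]$ and independent of $\Lambda$.
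Differentiating Eq.~(\ref{eq:Gamma}) gives
\begin{equation}
\Gamma'=2\int_0^1\frac{1-\sigma}{x^2}\left[(1-\sigma)\rho_0\,\gamma+\sigma y\,x\gamma'\right]d\sigma.
\end{equation}
Since $(1-\sigma)\rho_0\leq x$ and $\sigma y\leq x$, the weights multiplying $\gamma$ and $x\gamma'$ lie between $0$ and $1/\rho_0$.
The contribution of $\zeta$ is thus bounded.
The contribution of $\beta_e$ has a non-negative integrand, which for $\sigma\leq\frac12$ is at least a positive constant times $\Lambda$.
For large $\Lambda$ we conclude that $c_1\Lambda\leq\Gamma'\leq c_2\Lambda$ on $(0,2\rho_0]$, with $c_1>0$.
Together with $\Gamma(0^+)=0$, this gives $\Gamma>0$ and $(\sqrt\Gamma)'\geq c_3\sqrt\Lambda$, with $c_3>0$.

On the other hand, $|\be(x)|\leq c_4x^\mu$ for some $0<\mu\leq1$.
Therefore
\begin{equation}
|\omega'|\leq\int_0^1\frac{|\be(x)|}{x}\,d\sigma\leq c_4\int_0^1\big[(1-\sigma)\rho_0\big]^{\mu-1}d\sigma,
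\end{equation}
which is finite and independent of $\Lambda$.
All the constants are uniform for $\rho_0$ in a compact subset of $(0,\rho_1]$.

\begin{lemma}\label{lem:simple}
Let the potentials be regular, with $\beta_e'>0$ on $(0,2\rho_1]$.
Then $(\rho_0,-\Lambda\v e)$ is simple for all large $\Lambda$, uniformly for $\rho_0$ in compact subsets of $(0,\rho_1]$.
\end{lemma}

\subsection{Classification of the fluids}

We call a fluid \emph{non-saturating} if $\phi$ and $\be$ do not both tend to zero as $\rho\to\infty$.
This holds, for instance, whenever $\v A$ is a non-constant polynomial or $\phi$ is unbounded.
Let both fluids be regular, and let the first be non-saturating with non-constant $\v A$.
We now combine the two invariants to find the potentials of the second.

First, $h$ is increasing in $\rho$.
Each $h(\cdot,\v V)$ is a homeomorphism of $(0,\infty)$, and by continuity its orientation does not depend on $\v V$.
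If it were decreasing, Eq.~(\ref{eq:match}) and $\tilde C(0^+,\v V)=0$ would give $C(\rho,\v V)\to0$ as $\rho\to\infty$ for every $\v V$.
The first fluid would then be saturating.

Next, $\be\not\equiv0$ by Eq.~(\ref{eq:ab}), and $\be(0^+)=0$.
The first fluid is thus not logarithmic, and Theorem~\ref{th:remove} gives $\tilde\be\not\equiv0$.
Choose a unit vector $\v e$ for which neither $\beta_e$ nor $\tilde\beta_e$ vanishes identically.
Choose $\rho_1$ so that their derivatives do not vanish on $(0,2\rho_1]$, and fix the sign of $\v e$ so that $\beta_e'>0$ there.
Finally, take $\rho_2\leq\rho_1$ with $\beta_e(\rho_2)<|\tilde\beta_e(\rho_1)|$.
With $h_\Lambda(\rho)=h(\rho,-\Lambda\v e)$, Eq.~(\ref{eq:match}) reads
\begin{equation}
\tilde\phi(h_\Lambda(\rho))+\Lambda\tilde\beta_e(h_\Lambda(\rho))=\phi(\rho)+\Lambda\beta_e(\rho).\label{eq:Lambda}
\end{equation}

Fix $\rho\in(0,\rho_2)$.
If $h_\Lambda(\rho)\geq\rho_1$, then $\rho_1=h_\Lambda(y)$ for some $y\leq\rho$.
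Equation (\ref{eq:Lambda}) at $y$ would then give
\begin{equation}
\Lambda\left(|\tilde\beta_e(\rho_1)|-\beta_e(\rho_2)\right)\leq|\tilde\phi(\rho_1)|+\sup_{(0,\rho_2]}|\phi|,
\end{equation}
which fails for large $\Lambda$.
So $h_\Lambda(\rho)<\rho_1$ for large $\Lambda$, and dividing Eq.~(\ref{eq:Lambda}) by $\Lambda$ shows that $\tilde\beta_e(h_\Lambda(\rho))\to\beta_e(\rho)>0$.
It follows that $\tilde\beta_e$ is positive and increasing on $(0,2\rho_1]$, and that
\begin{equation}
h_\Lambda(\rho)\to h_\infty(\rho)=\tilde\beta_e^{-1}\big(\beta_e(\rho)\big)\in(0,\rho_1).\label{eq:hinf}
\end{equation}
The limit $h_\infty$ is a smooth function on $(0,\rho_2)$.

By Lemma~\ref{lem:simple}, the state $(\rho,-\Lambda\v e)$ and its image are both simple for large $\Lambda$.
Lemma~\ref{lem:flow} then gives $\tilde\al(h_\Lambda(\rho))=\al(\rho)$.
By Eq.~(\ref{eq:ab}), $\tilde\alpha_e(y)$ is the mean of $\tilde\beta_e$ over $(0,y)$, so that
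\begin{equation}
y\,\tilde\alpha_e'(y)=\tilde\beta_e(y)-\tilde\alpha_e(y)>0\label{eq:ode}
\end{equation}
on $(0,\rho_1]$.
Thus $\tilde\alpha_e$ is injective there, and $h_\Lambda(\rho)$ equals $h_\infty(\rho)$ for all large $\Lambda$.
Inserting this in Eq.~(\ref{eq:Lambda}), we find on $(0,\rho_2)$
\begin{equation}
\tilde\al\circ h_\infty=\al,\quad\tilde\beta_e\circ h_\infty=\beta_e,\quad\tilde\phi\circ h_\infty=\phi.\label{eq:three}
\end{equation}

Differentiate the $\v e$ component of the first identity and use Eq.~(\ref{eq:ode}) for both fluids.
The result is
\begin{equation}
(\beta_e-\alpha_e)\,\frac{h_\infty'}{h_\infty}=\frac{\beta_e-\alpha_e}{\rho},
\end{equation}
and hence $h_\infty=\lambda\rho$ for a constant $\lambda>0$.
By analyticity, $\tilde\al(\lambda\rho)=\al(\rho)$ and $\tilde\phi(\lambda\rho)=\phi(\rho)$ for all $\rho>0$.
The first of these gives $\tilde{\v A}(\lambda\rho)=\v A(\rho)+\v q$.
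By Eq.~(\ref{eq:phi}), the second gives $\tilde\eta(\lambda\rho)=\eta(\rho)+c+c'/\rho$, and regularity forces $c'=0$.
Undoing the reduction to $L=1$ yields Eqs.~(\ref{eq:elA}) and (\ref{eq:eleta}).
The converse is provided by the elementary transformations, so we have proved our main result.

\begin{theorem}\label{th:rigid}
Consider two fluids with regular potentials in any dimension, the first being non-saturating with non-constant $\v A$.
A homogeneous transformation between them with a given $L$ exists if and only if $L$ has the form (\ref{eq:L}) and the potentials satisfy Eqs.~(\ref{eq:elA}) and (\ref{eq:eleta}) for some $\lambda>0$, $\v q$ and $c$.
\end{theorem}

For $L=1$, the gauge potential itself is therefore an invariant, up to an additive constant and the unit of density.

\subsection{The gauge-coupled superfluid}

As an illustration, take
\begin{equation}
\v A=\v a\rho,\qquad\eta=\tfrac12g\rho+g_3\rho^2,\qquad\v a\neq0.
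\end{equation}
For two such fluids, Eqs.~(\ref{eq:elA}) and (\ref{eq:eleta}) become
\begin{equation}
\begin{gathered}
\lambda\tilde{\v a}=\epsilon s^{-1}O\v a,\qquad\lambda^2\tilde g_3=s^{-2}g_3,\\
\lambda\tilde g=s^{-2}g-2\lambda\,\v w\cdot\tilde{\v a}.
\end{gathered}
\end{equation}
The last condition can always be met by a choice of $\v w$.
The two fluids are thus equivalent precisely when they have the same value of $g_3/|\v a|^2$.
The superfluid of Ref.~\cite{edmonds} has $g_3=0$.
The Chen--Lee--Liu equation is the case $d=1$, $g=0$, $g_3=-|\v a|^2/2$.
No homogeneous transformation takes the one-dimensional superfluid to this integrable equation, and none takes either of them to a fluid without a gauge potential.

\section{\label{sec:gal}Galilean transformations}

Let us first specialise Theorem~\ref{th:rigid}, under the same hypotheses, to a change of inertial frame, for which $\epsilon=s=1$.
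However the fields are transformed, the new potentials must be
\begin{equation}
\tilde{\v A}=O\v A,\qquad\tilde\eta=\eta-\v w\cdot O\v A,
\end{equation}
up to additive constants and the unit of density.
The rule found in Ref.~\cite{bo} is therefore necessary as well as sufficient.

A pure boost, with $O=1$, is a symmetry when the two fluids coincide.
Equation (\ref{eq:elA}) then reads $\v A(\lambda\rho)=\v A(\rho)+\v q$.
The limit $\rho\to0$ gives $\v q=0$.
If $\lambda\neq1$, iteration gives $\v A\equiv\v A(0^+)$, which is excluded.
So $\lambda=1$, and Eq.~(\ref{eq:eleta}) shows that even a single boost can be realised as a symmetry if and only if $\v w\cdot\v A$ is constant.

We now drop the regularity assumptions and allow any potentials which are smooth for $\rho>0$.
We say that a fluid \emph{admits boosts along} $\v e$ if it has homogeneous transformations $\mathcal B_{\v w}$ into itself, for $\v w\in\mathbb R\v e$, with $L(t,\v r)=(t,\v r-\v wt)$.
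We require $\mathcal B_{\v w}z$ to be jointly continuous in $\v w$ and the uniform state $z$, but we assume no group law.

If $\v e\cdot\be\equiv0$, the elementary boost along $\v e$ changes neither $\v b$ nor $\phi$, and so is a symmetry.
Suppose instead that $\v e\cdot\be(\rho_0)\neq0$ and that the fluid admits boosts along $\v e$.
By Theorem~\ref{th:sound}, the state $\mathcal B_{\sigma\v e}(\rho_0,\v V+\sigma\v e)$ has drift $\v V$ and an unchanged value of $C$.
Its density is thus a continuous solution of Eq.~(\ref{eq:slide}), and by Lemma~\ref{lem:slide} the fluid is logarithmic.

This last case does occur.
Consider, with $\kappa\neq0$,
\begin{equation}
\v A=\v a\ln\rho,\qquad\eta=\tfrac12\kappa\ln^2\rho+(\kappa_0-\kappa)\ln\rho.\label{eq:log}
\end{equation}
Here $\be=\v a$ and $\phi=\kappa\ln\rho+\kappa_0$, and the gauge pressure $-\rho\,\v a\cdot\v v$ does not vanish.
With $\ell=-\v a\cdot\v w/\kappa$, define
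\begin{equation}
\tilde{\v r}=\v r-\v wt,\quad\tilde\rho=e^\ell\rho,\quad\tilde{\v u}=\v u-\v w+\ell\,\v a.\label{eq:logboost}
\end{equation}
With the same potentials, this gives $\tilde{\v V}=\v V-\v w$ and $\tilde C=C+\kappa\ell+\v a\cdot\v w=C$.
Equations (\ref{eq:conv}) are therefore invariant.
The maps (\ref{eq:logboost}) form an exact action of the whole boost group, in which each boost is compensated by a rescaling of the density.
A similar mechanism is known for reaction-diffusion equations with logarithmic convection \cite{cherniha}.

The example can be characterised.
Suppose that a logarithmic fluid admits boosts along $\v e$, with $\v e\cdot\be\neq0$.
Suppose also that each boost shifts the canonical flow of all uniform states by one and the same vector, as the usual Galilean phase factor does.
Since $\v V$ is shifted by $-\v w$, the change in $\v b=\be\ln\rho+\text{const}$ is the same for all uniform states.
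Their densities are thus multiplied by a common factor $\lambda_{\v w}$.
Invariance of $C$ gives
\begin{equation}
\phi(\lambda_{\v w}\rho)=\phi(\rho)-\be\cdot\v w.
\end{equation}
As $\phi$ is a homeomorphism onto $\mathbb R$, the factor $\lambda_{\v w}$ takes every positive value.
Hence $\phi(\lambda\rho)-\phi(\rho)=\phi(\lambda)-\phi(1)$ for all $\lambda,\rho>0$, and $\phi=\kappa\ln\rho+\kappa_0$ with $\kappa\neq0$.
Up to a constant shift of $\v u$, the equations are those of the fluid (\ref{eq:log}).

\begin{theorem}\label{th:gal}
Let the potentials be smooth for $\rho>0$.
A fluid which is not logarithmic admits boosts along $\v e$ if and only if $\v e\cdot(\rho\v A)''\equiv0$.
A logarithmic fluid with $\v e\cdot\be\neq0$ admits boosts along $\v e$ which shift the canonical flow of all uniform states equally if and only if $\phi=\kappa\ln\rho+\kappa_0$ with $\kappa\neq0$.
\end{theorem}

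This also extends Theorem~\ref{th:remove} beyond our class of fluids.
Suppose that the solutions of a fluid were mapped, with properties (i) and (ii) and $L=1$, onto those of any theory carrying a continuous action of translations and boosts.
That theory need be neither local nor Hamiltonian.
Its boosts could be pulled back to the fluid.
By Theorem~\ref{th:gal}, this is impossible unless $\be\equiv0$ or the fluid is logarithmic.

\section{Conclusion}

The dispersion relation of a gauge-coupled fluid is unchanged, apart from scaling and a change of frame, by every continuous invertible change of variables which respects translations.
For regular potentials, the speed of the black soliton gives a second invariant.
Together they determine a non-saturating fluid with non-constant $\v A$ up to elementary transformations.
Its gauge potential cannot be removed, its transformation rule between frames is unique, and a boost is a symmetry only when $\v w\cdot\v A$ is constant.
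Among smooth potentials which are singular at zero density, the inverse potential can be removed and the logarithmic potential can be compatible with exact Galilean invariance.

Theorem~\ref{th:rigid} relies on nodeless solutions being mapped to nodeless solutions, whereas the other theorems use only uniform states and small periodic waves.
We have not classified saturating fluids, or fluids without a gauge potential among themselves.
For logarithmic fluids, we have not decided whether a density-changing map can remove the gauge potential, or whether boosts with a state-dependent shift of the canonical flow can exist for other functions $\phi$.

\end{document}
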